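\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ld}{\ell\delta}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}

\title[A Short Proof of Seiss's Theorem]{A Short Proof of Seiss's Theorem on
General Extension Fields in Differential Galois Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
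For a classical group $G$ of Lie rank $l$, M.~Seiss constructed a differential
field $E$ with an action of $G$ such that $E/E^G$ is a Picard-Vessiot extension
and $E^G$ is differentially generated by $l$ differentially algebraically
independent differential polynomials. We give a short proof of this theorem and
of the generic properties of $E$. The differential Galois groups involved are
read off from a Lie algebra generation property, so that no specialization bound,
no solution of an inverse problem and no computation with the invariants is
required. The proof is the same for every connected semisimple group.
\end{abstract}

\maketitle

\section{Introduction}

The general polynomial of degree $n$ has the symmetric group as its Galois group,
and its coefficients are algebraically independent generators of the field of
symmetric functions of its roots. E.~Noether asked for a similar picture for
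other finite groups. In differential Galois theory the role of the general
polynomial is played by the linear differential equation whose solutions are $n$
differential indeterminates. Its group is $\mathrm{GL}_n(C)$, where the field of
constants $C$ is algebraically closed of characteristic zero. L.~Goldman
\cite{Gold} treated some subgroups of $\mathrm{GL}_n$, and L.~Juan \cite{Juan}
gave a construction with $\dim G$ differential indeterminates for every connected
group $G$.

M.~Seiss showed in \cite{SeissGen} that for a classical group $G$ of Lie rank $l$
there is such a construction with only $l$ differential indeterminates
$\bs{\eta}=(\eta_1,\dots,\eta_l)$. His general extension field $E$ is a
Liouvillian extension of $C\langle\bs{\eta}\rangle$ whose group is a Borel
subgroup $B^-$ of $G$. His main theorem \cite[Theorem 5.13]{SeissGen} says that
certain differential polynomials $\bs{h}=(h_1,\dots,h_l)$ in $\bs{\eta}$ are
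differentially algebraically independent, and that $E$ is a Picard-Vessiot
extension of $C\langle\bs{h}\rangle$ with group $G(C)$ for the normal form matrix
$A_G(\bs{h})$ of \cite{SeissRoot}. He also proved that this extension is generic
for the full $G$-primitive extensions with normalisable unipotent part
\cite[Theorem 6.9]{SeissGen}. D.~Robertz and Seiss extended the main theorem to
an arbitrary differential base field with constants $C$ in
\cite[Section 7]{RSNormal}, and applied it to the direct problem in
\cite{RSDirect}.

The proof in \cite{SeissGen} has three substantial parts. The group $B^-$ is
found by specializing to $C(z)$ and using J.~Kovacic's work \cite{Kov} on the
inverse problem for solvable groups. The group $G$ is found by a second
specialization. Both steps depend on the specialization bound developed in the
first part of \cite{SeissRoot}. Finally, the independence of $\bs{h}$ is obtained
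by following the linear parts and the orders of many differential polynomials
through five lemmas.

In the present paper we replace all three parts. The two defining matrices have
the form $A_0+\sum a_iA_i$ with constant matrices $A_i$ and differential
indeterminates $a_i$. A first integral of such an equation cannot involve the
$a_i$. It is therefore annihilated by each of the vector fields belonging to the
$A_i$, and hence by their brackets. So both Galois groups are known once the
$A_i$ generate the Lie algebra, and this follows in a few lines from the
definition of the normal form. The independence of $\bs{h}$ needs no information
on the shape of these polynomials. Indeed, the $\eta_i$ are among the Bruhat
coordinates of the fundamental matrix, so that $E$ has finite transcendence
degree over $C\langle\bs{h}\rangle$. The argument applies to all connected
semisimple groups and includes the extension of Robertz and Seiss. It uses only
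textbook facts, which we state where they are needed, and no result of
\cite{SeissGen,SeissRoot,RSNormal,RSDirect}.

The tools have a history of their own. Lemma~\ref{lem:normal} is the canonical
form of V.~Drinfeld and V.~Sokolov \cite[Section 6]{DS} (compare
\cite[Lemma 6.8]{SeissRoot}), and $\bs{\eta}\mapsto\bs{h}$ is their Miura
transformation. In rank one, G.~Wilson \cite{Wilson} interpreted this
transformation by differential Galois theory. The first step in the proof of
Lemma~\ref{lem:special} is the usual description of generic Miura opers, see
\cite{Frenkel}. The link between the Galois group of $A_0+\sum a_iA_i$ and the
Lie algebra generated by the $A_i$ goes back to the work of M.~Fliess and
C.~Reutenauer \cite{FR} on bilinear control systems. The hypothesis of
Proposition~\ref{prop:criterion} is a form of the strong accessibility condition
of H.~Sussmann and V.~Jurdjevic \cite{SJ}, and the case where $A_0=0$ and the
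other $A_i$ form a basis is in \cite{Juan}. The field $E$, its fundamental matrix
and the use of the Bruhat decomposition are due to Seiss. Our contribution is the
short route from these ideas to his theorems.

Section~\ref{sec:groups} fixes the notation and proves the generation property.
Section~\ref{sec:gauge} treats the gauge transformation to normal form, and
Section~\ref{sec:criterion} contains the criterion for the Galois group. In
Section~\ref{sec:construction} we construct $E$ and prove the main result,
Theorem~\ref{thm:main}, with $\mathrm{SL}_4$ as an illustration. The generic
properties are proved in Theorem~\ref{thm:generic} of Section~\ref{sec:generic}.

\section{The structure of semisimple groups}\label{sec:groups}

Let $G\subseteq\mathrm{GL}_n$ be a connected semisimple group of rank $l$ over
$C$, with Lie algebra $\fg$. Fix a maximal torus $T$ with Lie algebra $\fh$,
simple roots $\alpha_1,\dots,\alpha_l$ and a Chevalley basis $\{H_i,X_\alpha\}$,
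so that $[X_{\alpha_i},X_{-\alpha_i}]=H_i$. We write $B^\pm=TU^\pm$ for the
corresponding Borel subgroups and $\fb^\pm=\fh\oplus\fu^\pm$ for their Lie
algebras. The height of roots defines a grading $\fg=\bigoplus_j\fg^{(j)}$ with
$\fg^{(0)}=\fh$, and $\fg^{(\pm1)}$ generates the Lie algebra $\fu^\pm$. For a
subspace $\fk\subseteq\fg$ and a commutative $C$-algebra $R$ we put
$\fk(R)=\fk\otimes_CR$. For $\bs{s}=(s_1,\dots,s_l)$ let
\[
 A_0^\pm(\bs{s})=\sum_{i=1}^l s_iX_{\pm\alpha_i},\qquad A_0^+=A_0^+(1,\dots,1).
\]

Number the negative roots $\beta_1,\dots,\beta_m$ by nonincreasing height, with
$\beta_i=-\alpha_i$ for $i\le l$, and put
\[
 X_i=X_{\beta_i},\qquad u_i(x)=\exp(xX_i),\qquad
 \bs{u}(\bs{x})=u_1(x_1)\cdots u_m(x_m).
\]
Fix an isomorphism $\bs{z}\mapsto\bs{t}(\bs{z})$ from $\mathbb{G}_m^l$ to $T$.
For each element $w$ of the Weyl group choose a representative $n(w)\in G(C)$,
and let $\bar n$ be the representative of the longest element. Then $\Ad(\bar n)$
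preserves $\fh$, interchanges $\fb^+$ and $\fb^-$, and interchanges the root
spaces of the simple roots with those of their negatives. We use the following
standard facts (see \cite[Sections 7, 10 and 14]{Borel}).
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The maps $\exp:\fu^-\to U^-$ and $\bs{u}:\mathbb{A}^m\to U^-$ and
the product map $T\times U^-\to B^-$ are isomorphisms of varieties. By the
Campbell-Hausdorff formula, the component of height $-1$ of
$\log\bs{u}(\bs{x})$ is $x_1X_1+\dots+x_lX_l$.
\item\label{G2} The map $(u,b)\mapsto u\bar nb$ is an isomorphism of varieties
from $U^-\times B^-$ onto a dense open subset $\Omega$ of $G$, the big Bruhat
cell.
\end{enumerate}

Let $H_0=\sum k_iH_i$ be the element of $\fh$ on which all simple roots take the
value $2$. Then $(A_0^+,H_0,A_0^-(\bs{k}))$ is an $\mathfrak{sl}_2$-triple for
which $\fg^{(j)}$ is the space of weight $2j$. Hence
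$\ad(A_0^+):\fg^{(-j)}\to\fg^{(1-j)}$ is injective for $j\ge1$. For $j=1$ it is
bijective, both spaces having dimension $l$. Thus $[\fu^-,A_0^+]$ contains $\fh$
and has codimension $l$ in $\fb^-$. So it has a complement
\[
 V=\langle X_{\gamma_1},\dots,X_{\gamma_l}\rangle
\]
in $\fb^-$, where the $\gamma_i$ are negative roots. As in \cite{SeissRoot} they
are called \emph{complementary roots}, and we fix any choice of them. Taking
graded components, we have
\begin{equation}\label{eq:split}
 \fg^{(1-j)}=[\fg^{(-j)},A_0^+]\oplus\bigl(V\cap\fg^{(1-j)}\bigr)
 \qquad\text{for all }j\ge1 .
\end{equation}
The \emph{normal form matrix} with coefficients $\bs{f}=(f_1,\dots,f_l)$ is
\[
 A_G(\bs{f})=A_0^++\sum_{i=1}^l f_iX_{\gamma_i}.
\]

\begin{lemma}\label{lem:generate}
Let $\fk$ be a Lie subalgebra of $\fg$.
\begin{enumerate}[label=(\alph*)]
\item If $\fk$ contains $V$ and is stable under $\ad(A_0^+)$, then $\fk=\fg$.
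\item If $\fk$ contains $\fh$ and is stable under $\ad(A_0^-(\bs{c}))$ for some
$\bs{c}\in(C^\times)^l$, then $\fk\supseteq\fb^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $j\ge1$ and $\fg^{(-j)}\subseteq\fk$, then $\fg^{(1-j)}\subseteq\fk$ by
\eqref{eq:split}. Since $\fg^{(-j)}=0$ for large $j$, we get
$\fb^-\subseteq\fk$. Then $\fk$ also contains $[\fh,A_0^+]=\fg^{(1)}$, which
generates $\fu^+$.

(b) The subalgebra contains $[\fh,A_0^-(\bs{c})]=\fg^{(-1)}$, which generates
$\fu^-$.
\end{proof}

\begin{example}\label{ex:sl4}
For $G=\mathrm{SL}_4$ take $A_0^+=E_{12}+E_{23}+E_{34}$. The space
$[\fu^-,A_0^+]$ consists of the lower triangular matrices whose entries add up to
zero along each diagonal. We may therefore take the companion matrix
$A_G(\bs{f})=A_0^++f_1E_{43}+f_2E_{42}+f_3E_{41}$.
\end{example}

\section{The gauge transformation to normal form}\label{sec:gauge}

Let $R$ be a commutative differential $C$-algebra. For $g\in G(R)$ and
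$A\in\fg(R)$, the logarithmic derivative and the gauge transformation are
\[
 \ld(g)=g'g^{-1},\qquad g.A=\Ad(g)(A)+\ld(g).
\]
For a closed subgroup $\Gamma$ of $G$, the map $\ld$ sends $\Gamma(R)$ into
$\Lie(\Gamma)(R)$. By the product rule the gauge transformation is a group action
and $\ld(gY)=g.\ld(Y)$. For $Z\in\fu^-(R)$ the formula for the derivative of the
exponential map gives the finite expansion
\begin{equation}\label{eq:exp}
 \exp(Z).A=\sum_{k\ge0}\frac{\ad(Z)^k(A)}{k!}
          +\sum_{k\ge0}\frac{\ad(Z)^k(Z')}{(k+1)!}.
\end{equation}
In particular $U^-(R)$ preserves each of the sets $A_0^+(\bs{s})+\fb^-(R)$.

\begin{lemma}[Drinfeld-Sokolov]\label{lem:normal}
For $A\in A_0^++\fb^-(R)$ there are unique $\bs{x}\in R^m$ and $\bs{f}\in R^l$
with $\bs{u}(\bs{x}).A=A_G(\bs{f})$. The component of $A$ in $\fh(R)$ equals
$x_1H_1+\dots+x_lH_l$.
\end{lemma}

\begin{proof}
By \ref{G1} we may look for $\bs{u}(\bs{x})$ in the form $\exp(Z)$, where
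$Z=Z_1+Z_2+\cdots$ with $Z_j\in\fg^{(-j)}(R)$. Fix $j\ge1$. Apart from
$[Z_j,A_0^+]$, every term of \eqref{eq:exp} which involves some $Z_k$ or $Z_k'$
with $k\ge j$ has height at most $-j$. So the component of height $1-j$ of
$\exp(Z).A$ is
\[
 [Z_j,A_0^+]+P_j,
\]
where $P_j$ depends only on $A$ and $Z_1,\dots,Z_{j-1}$. By \eqref{eq:split} and
the injectivity of $\ad(A_0^+)$ on $\fg^{(-j)}$, exactly one $Z_j$ puts this
component into $V(R)$. This determines $Z_1,Z_2,\dots$ successively and proves
the first claim. For $j=1$ the condition reads $[Z_1,A_0^+]+P_1=0$, where $P_1$
is the component of $A$ in $\fh(R)$. The second claim follows, because
$Z_1=\sum_{i\le l}x_iX_i$ and $[X_i,A_0^+]=-H_i$ for $i\le l$.
\end{proof}

\section{Connecting Lie algebra generators with Picard-Vessiot extensions}
\label{sec:criterion}

Let $K$ be a differential field with constants $C$ and let $A\in K^{n\times n}$.
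A Picard-Vessiot extension for $A$ is a differential field $K(Y)$ with constants
$C$ which is generated by the entries of an invertible matrix $Y$ with $Y'=AY$.
Its differential Galois group is the group of its differential
$K$-automorphisms. We use three basic facts from \cite[Chapter 1]{PS}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Any two Picard-Vessiot extensions for $A$ are differentially
$K$-isomorphic (Propositions 1.20 and 1.22).
\item\label{P2} The fixed field of the Galois group is $K$, and the dimension of
this group is the transcendence degree of the extension (Theorem 1.27 and
Corollary 1.30).
\item\label{P3} If $A\in\fg(K)$, then the Galois group is contained in $G(C)$ for
a suitable choice of $Y$ (Proposition 1.31).
\end{enumerate}

From now on $F$ is a differential field with constants $C$. For a connected
algebraic group $\Gamma\subseteq\mathrm{GL}_n$ over $C$ we write $K(\Gamma)$ for
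the field of fractions of $K\otimes_CC[\Gamma]$, and $\overline X$ for the matrix
of coordinate functions on $\Gamma$.

\begin{proposition}\label{prop:criterion}
Let $\Gamma$ be connected and let $A_0,\dots,A_r\in\Lie(\Gamma)$. Suppose that no
proper Lie subalgebra of $\Lie(\Gamma)$ contains $A_1,\dots,A_r$ and is stable
under $\ad(A_0)$. For differential indeterminates $a_1,\dots,a_r$ over $F$ put
\[
 K=F\langle a_1,\dots,a_r\rangle,\qquad A=A_0+a_1A_1+\dots+a_rA_r .
\]
\begin{enumerate}[label=(\alph*)]
\item The rule $\overline X'=A\overline X$ makes $K(\Gamma)$ a Picard-Vessiot
extension of $K$ for $A$.
\item If $E=K(Y)$ is any Picard-Vessiot extension with $Y'=AY$ and
$Y\in\Gamma(E)$, then its differential Galois group is $\Gamma(C)$, acting by
$Y\mapsto Yg$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The field $K(\Gamma)$ is the rational function field over $F(\Gamma)$ in the
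variables $a_i^{(k)}$. For $Z\in\Lie(\Gamma)$ let $D_Z$ be the corresponding
right invariant vector field, that is, the $K$-linear derivation of $K(\Gamma)$
with $D_Z(\overline X)=Z\overline X$. Let $\partial_F$ be the derivation which
extends that of $F$ and annihilates $C[\Gamma]$ and all $a_i^{(k)}$, and put
$D=\partial_F+D_{A_0}$. The derivations $D$ and $D_Z$ preserve $F(\Gamma)$ and
annihilate the $a_i^{(k)}$. Evaluating on $K$ and on $\overline X$, we find
\begin{equation}\label{eq:brackets}
 [D_Z,D_W]=-D_{[Z,W]},\qquad [D,D_Z]=-D_{[A_0,Z]} .
\end{equation}
The derivation which extends that of $K$ and sends $\overline X$ to
$A\overline X$ is
\begin{equation}\label{eq:derivation}
 \partial=D+\sum_i a_iD_{A_i}
 +\sum_{i,k}a_i^{(k+1)}\frac{\partial}{\partial a_i^{(k)}} .
\end{equation}
We have to show that $\partial(q)=0$ implies $q\in C$.

Suppose that $q$ depends on some $a_i^{(k)}$, and choose such a variable with $k$
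maximal. By \eqref{eq:derivation}, $\partial(q)$ is then a polynomial of degree
one in $a_i^{(k+1)}$ with leading coefficient
$\partial q/\partial a_i^{(k)}\ne0$. This is impossible, so $q\in F(\Gamma)$.
Comparing coefficients of the $a_i$ in $\partial(q)=0$ now gives
\[
 D(q)=D_{A_1}(q)=\dots=D_{A_r}(q)=0 .
\]
By \eqref{eq:brackets}, the set $\{Z\in\Lie(\Gamma)\mid D_Z(q)=0\}$ is a Lie
subalgebra which contains $A_1,\dots,A_r$ and is stable under $\ad(A_0)$. Hence
it is all of $\Lie(\Gamma)$. The $D_Z$ span the tangent space at every point of
$\Gamma$, so the rational function $q$ has zero differential over $F$. As
$\Gamma$ is geometrically irreducible and the characteristic is zero, $q$ lies in
$F$. Being a constant, it lies in $C$.

(b) For $g\in\Gamma(C)$ the right translation $\overline X\mapsto\overline Xg$ is
a $K$-automorphism of $K(\Gamma)$, and it is differential because
$(\overline Xg)'=A\overline Xg$. Moreover, two solutions $Y_1,Y_2\in\Gamma(E)$ of
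the equation satisfy $(Y_1^{-1}Y_2)'=0$, so they differ by a right factor in
$\Gamma(C)$. Thus an isomorphism $K(\Gamma)\to E$ given by \ref{P1} can be
composed with a right translation so that it sends $\overline X$ to $Y$. It
follows that every $g\in\Gamma(C)$ defines a differential $K$-automorphism
$Y\mapsto Yg$ of $E$. Conversely, any differential $K$-automorphism sends $Y$ to
a solution in $\Gamma(E)$, and so has this form.
\end{proof}

\section{The general extension field and its invariants}
\label{sec:construction}

Let $\bs{\eta}=(\eta_1,\dots,\eta_l)$ be differential indeterminates over $F$.
The setting of \cite{SeissGen} is $F=C$. Put
\[
 M(\bs{\eta})=A_0^++\sum_{i=1}^l\eta_iH_i
\]
and
\[
 A_L(\bs{\eta})=\Ad(\bar n^{-1})(M(\bs{\eta}))
 =A_0^-(\bs{c})+\sum_{i=1}^l\eta_i\bar H_i .
\]
Here $\bs{c}\in(C^\times)^l$, and the elements $\bar H_i=\Ad(\bar n^{-1})(H_i)$
form a basis of $\fh$. Let $Y_L$ be the matrix of coordinate functions on $B^-$.
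The \emph{general extension field} is
\[
 E=F\langle\bs{\eta}\rangle(B^-)\qquad\text{with}\qquad Y_L'=A_L(\bs{\eta})Y_L .
\]
By \ref{G1} we have $Y_L=\bs{t}(\bs{z})\bs{u}(\bs{y})$ and
$C[B^-]=C[\bs{z},\bs{z}^{-1},\bs{y}]$. So
$E=F\langle\bs{\eta}\rangle(\bs{z},\bs{y})$, where $\bs{z}=(z_1,\dots,z_l)$ and
$\bs{y}=(y_1,\dots,y_m)$ are algebraically independent over
$F\langle\bs{\eta}\rangle$.

\begin{proposition}\label{prop:liouville}
The field $E$ is a Picard-Vessiot extension of $F\langle\bs{\eta}\rangle$ for
$A_L(\bs{\eta})$ with differential Galois group $B^-(C)$. It is obtained by
adjoining the exponentials $z_1,\dots,z_l$ and then the successive integrals
$y_1,\dots,y_m$.
\end{proposition}

\begin{proof}
The first statement is Proposition~\ref{prop:criterion} for $\Gamma=B^-$, whose
hypothesis holds by Lemma~\ref{lem:generate}(b). For the second, the components
of $\ld(Y_L)=A_L(\bs{\eta})$ in $\fh$ and $\fu^-$ give
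\[
 \ld(\bs{t}(\bs{z}))=\sum_{i=1}^l\eta_i\bar H_i,\qquad
 \ld(\bs{u}(\bs{y}))=\sum_{i=1}^lc_i\,\alpha_i(\bs{t}(\bs{z}))X_i .
\]
By the first equation each $z_i'/z_i$ is a linear form in $\bs{\eta}$. The left
side of the second is
$\sum_jy_j'\Ad(u_1(y_1)\cdots u_{j-1}(y_{j-1}))(X_j)$. Its coefficient at $X_i$
is $y_i'$ plus a polynomial in the $y_j$ and $y_j'$ with $j<i$. By induction,
$y_i'\in C[\bs{z},\bs{z}^{-1},y_1,\dots,y_{i-1}]$.
\end{proof}

\begin{theorem}\label{thm:main}
There are unique differential polynomials $\bs{p}=(p_{l+1},\dots,p_m)$ and
$\bs{h}=(h_1,\dots,h_l)$ in $C\{\bs{\eta}\}$ such that
\[
 Y=\bs{u}(\bs{\eta},\bs{p})\,\bar n\,\bs{t}(\bs{z})\,\bs{u}(\bs{y})
 \qquad\text{satisfies}\qquad \ld(Y)=A_G(\bs{h}).
\]
They have the following properties.
\begin{enumerate}[label=(\alph*)]
\item The field $E$ is a Picard-Vessiot extension of $F\langle\bs{h}\rangle$ for
$A_G(\bs{h})$ with fundamental matrix $Y$.
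\item The elements $h_1,\dots,h_l$ are differentially algebraically independent
over $F$.
\item The differential Galois group of $E$ over $F\langle\bs{h}\rangle$ is
$G(C)$, acting by $Y\mapsto Yg$, and $E^G=F\langle\bs{h}\rangle$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $\bs{x}$ we have
$\ld(\bs{u}(\bs{x})\bar nY_L)=\bs{u}(\bs{x}).M(\bs{\eta})$. By
Lemma~\ref{lem:normal} for $R=C\{\bs{\eta}\}$, exactly one $\bs{x}\in R^m$ makes
this a normal form matrix, and its first $l$ entries are $\eta_1,\dots,\eta_l$.
This gives the existence and uniqueness of $\bs{p}$ and $\bs{h}$.

(a) The subfield $E_0=F\langle\bs{h}\rangle(Y)$ of $E$ is a differential field,
since $Y'=A_G(\bs{h})Y$. By \ref{G1} and \ref{G2}, the elements
$\bs{\eta},\bs{z},\bs{y}$ are values at $Y$ of regular functions on $\Omega$
defined over $C$. So they lie in $E_0$, and $E_0=E$. The constants of $E$ are $C$
by Proposition~\ref{prop:liouville}.

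(b) By (a), $E$ has finite transcendence degree over $F\langle\bs{h}\rangle$, and
hence differential transcendence degree zero. The differential transcendence
degree is additive in towers \cite[Chapter II, Section 9]{Kolchin}, so $E$ and
$F\langle\bs{h}\rangle$ have the same differential transcendence degree over $F$.
It is at least $l$, because $E$ contains $\bs{\eta}$. Therefore the $l$
generators $h_1,\dots,h_l$ are differentially algebraically independent.

(c) By (b), the $h_i$ are differential indeterminates over $F$. By
Lemma~\ref{lem:generate}(a), Proposition~\ref{prop:criterion}(b) applies to
$\Gamma=G$, the matrix $A_0^++\sum h_iX_{\gamma_i}$ and $Y\in G(E)$. This gives
the Galois group, and \ref{P2} gives its fixed field.
\end{proof}

\begin{remark}
For $F=C$ and a classical group, $A_L(\bs{\eta})$ and $E$ are the matrix and the
field of \cite[Proposition 5.5]{SeissGen}. By the uniqueness in
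Theorem~\ref{thm:main}, our $\bs{p}$ and $\bs{h}$ are the polynomials called
$f_{l+1},\dots,f_m$ and $h_{j_1},\dots,h_{j_l}$ there. An element $g\in G(C)$
sends the Bruhat coordinates $(\bs{\eta},\bs{p},\bs{z},\bs{y})$ of $Y$ to those
of $Yg$. Thus Theorem~\ref{thm:main} contains
\cite[Theorem 5.13 and Remark 5.14]{SeissGen}.
\end{remark}

\begin{example}
We return to $\mathrm{SL}_4$ with the normal form of Example~\ref{ex:sl4}. Then
$Y$ is the Wronskian matrix of its first row. This is also the first row of
$\bar nY_L$, whose logarithmic derivative is the bidiagonal matrix
$M(\bs{\eta})$. Hence the monic operators on the two sides of
\[
 \partial^4-h_1\partial^2-h_2\partial-h_3=
 (\partial+\eta_3)(\partial-\eta_3+\eta_2)(\partial-\eta_2+\eta_1)(\partial-\eta_1)
\]
have four linearly independent solutions in common, and so they are equal. For
instance,
\[
 h_1=\eta_1'+\eta_2'+\eta_3'+\eta_1^2+\eta_2^2+\eta_3^2-\eta_1\eta_2-\eta_2\eta_3 .
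\]
\end{example}

\section{Full $G$-primitive Picard-Vessiot extensions as specializations}
\label{sec:generic}

A Picard-Vessiot extension $L/F$ is \emph{full $G$-primitive} if its Galois group
is $G(C)$ and $L=F(\bar Y)$ for some $\bar Y\in G(L)$ with
$\ld(\bar Y)\in\fg(F)$. Its transcendence degree is $\dim G$ by \ref{P2}. For
$g\in G(F)$ the entries of $g\bar Y$ again generate $L$, so $g\bar Y$ lies in no
proper closed subset of $G$ defined over $F$. In particular
$g\bar Y\in\Omega(L)$, and we can write uniquely
\[
 g\bar Y=u\,\bar n\,t\,v\qquad\text{with }u,v\in U^-(L)\text{ and }t\in T(L).
\]
The factor $v$ is called the \emph{unipotent part} of $g\bar Y$.

\begin{definition}\label{def:normalisable}
The extension has \emph{normalisable unipotent part} if, for some element $w$ of
the Weyl group and some $u_0\in U^-(F)$, the unipotent part $v$ of
$n(w)u_0\bar Y$ satisfies $\ld(v)=A_0^-(\bs{s})$ with $\bs{s}\in(L^\times)^l$.
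\end{definition}

This restates \cite[Definitions 6.6 and 6.8]{SeissGen}, where the passage from
the unipotent part of $\bar Y$ to that of $n(w)u_0\bar Y$ is called an
equivariant transformation. By a \emph{specialization} we mean a homomorphism of
differential $C$-algebras. The matrix $Y$ of Theorem~\ref{thm:main} has its
entries in the differential ring
\[
 S=C\{\bs{\eta}\}[\bs{z},\bs{z}^{-1},\bs{y}]=C\{\bs{\eta}\}\otimes_CC[B^-].
\]

\begin{lemma}\label{lem:special}
Let $L$ be a differential field with constants $C$, and let $W\in\Omega(L)$
satisfy $\ld(W)=A_G(\bs{f})$ with $\bs{f}\in L^l$. Then there is a specialization
$\sigma:S\to L$ with $\sigma(Y)=W$ and $\sigma(\bs{h})=\bs{f}$.
\end{lemma}

\begin{proof}
Write $W=u\bar nb$ with $u\in U^-(L)$ and $b\in B^-(L)$. Then
\[
 \Ad(\bar n)(\ld(b))=u^{-1}.A_G(\bs{f}).
\]
The left side lies in $\fb^+(L)$ and the right side in $A_0^++\fb^-(L)$. So both
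equal $M(\bs{\xi})$ for some $\bs{\xi}\in L^l$. This means that
$b'=A_L(\bs{\xi})b$ and $u.M(\bs{\xi})=A_G(\bs{f})$. By the first of these
equations, the $C$-algebra homomorphism $\sigma:S\to L$ defined by
$\eta_i^{(k)}\mapsto\xi_i^{(k)}$ and $Y_L\mapsto b$ is differential. Apply it to
$\bs{u}(\bs{\eta},\bs{p}).M(\bs{\eta})=A_G(\bs{h})$ and compare with the second
equation. The uniqueness in Lemma~\ref{lem:normal} yields
$\sigma(\bs{u}(\bs{\eta},\bs{p}))=u$ and $\sigma(\bs{h})=\bs{f}$. Hence
$\sigma(Y)=W$.
\end{proof}

\begin{theorem}\label{thm:generic}
Let $F$ be algebraically closed, and let $L=F(\bar Y)$ be a full $G$-primitive
Picard-Vessiot extension with normalisable unipotent part. Then there is a
specialization $\sigma:S\to L$ with the following two properties.
\begin{enumerate}[label=(\alph*)]
\item It maps $C\{\bs{h}\}$ into $F$, the matrix $\ld(\bar Y)$ is gauge
equivalent under $G(F)$ to $A_G(\sigma(\bs{h}))$, and $L$ is a Picard-Vessiot
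extension of $F$ for $A_G(\sigma(\bs{h}))$.
\item We have $L=F(\sigma(Y))$.
\end{enumerate}
Moreover, for every specialization $\tau:C\{\bs{h}\}\to F$ the differential
Galois group of $A_G(\tau(\bs{h}))$ over $F$ is a subgroup of $G(C)$.
\end{theorem}

\begin{proof}
Let $g_0=n(w)u_0$ be as in Definition~\ref{def:normalisable} and write
$g_0\bar Y=u\bar ntv$. Then
\[
 g_0.\ld(\bar Y)=u.\Ad(\bar n)\bigl(\ld(t)+\Ad(t)(A_0^-(\bs{s}))\bigr)
 \in A_0^+(\bar{\bs{s}})+\fb^-(L)
\]
with all $\bar s_i\ne0$. The left side lies in $\fg(F)$, so $\bar s_i\in F$. The
simple roots are linearly independent characters of $T$ and $F$ is algebraically
closed, so there is $t_0\in T(F)$ with $\alpha_i(t_0)=\bar s_i^{-1}$ for all $i$.
Then $(t_0g_0).\ld(\bar Y)\in A_0^++\fb^-(F)$. By Lemma~\ref{lem:normal} we
obtain $g\in G(F)$ and $\bs{f}\in F^l$ with
\[
 \ld(g\bar Y)=g.\ld(\bar Y)=A_G(\bs{f}).
\]
Since $g\bar Y\in\Omega(L)$, Lemma~\ref{lem:special} gives a specialization
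$\sigma$ with $\sigma(Y)=g\bar Y$ and $\sigma(\bs{h})=\bs{f}$. As
$L=F(g\bar Y)$, this proves (a) and (b). The last statement is \ref{P3}, because
$A_G(\tau(\bs{h}))\in\fg(F)$.
\end{proof}

\end{document}
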